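\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{On sums of small Cantor sets and small spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}\noindent
We strengthen the theorem of Gorodetski, Luna and Wood on sums of small Cantor sets, and we carry it over to spectra of Schr\"odinger operators.

1) We determine all possible patterns of intervals and Cantor sets among the finite Minkowski sums of a sequence of Cantor sets. Each pattern occurs with all the Cantor sums null for a prescribed gauge function $h$.

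2) For each $n\ge2$ there is a continuum of Cantor sets such that a sum of them is a finite union of intervals if it involves at least $n$ different sets, and has zero lower box-counting dimension otherwise.

3) Both phenomena occur for $h$-null spectra of limit-periodic Schr\"odinger operators if and only if $\liminf_{t\to0}h(t)|\log t|=0$. In particular, one potential can generate separable operators on $\Z^d$ whose spectrum has zero Hausdorff dimension for $d<n$ and has no gaps for $d\ge n$.

4) The second phenomenon also occurs for spectra of critical almost Mathieu operators.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a Schr\"odinger operator on $\Z^d$ with a separable potential is a Minkowski sum of $d$ one-dimensional spectra, and these are often Cantor sets. The usual way to show that such a sum is an interval is through Newhouse thickness, e.g. see \cite{DG,Ta}, and this requires summands of positive dimension. Spectra of zero or small dimension have served the opposite purpose of producing sums that are Cantor sets \cite{DFG,HLQZ}.

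With these models in mind, Gorodetski, Luna and Wood \cite{GLW} showed that very small Cantor sets can add up to an interval. A \emph{gauge function} is a continuous increasing $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$, and $\mu^h$ denotes its Hausdorff measure. For any $h$ and $n\geq 2$, their main result \cite[Theorem 6]{GLW} provides $\mu^h$-null Cantor sets of three kinds:
\begin{itemize}
\item[(I)] one set whose $n$-fold sum is an interval and whose shorter sums are Cantor sets;
\item[(II)] $n$ sets whose sum is an interval, while sums of fewer than $n$ of them have zero lower box-counting dimension $\underline{\dim}_B$;
\item[(III)] uncountably many sets with $\underline{\dim}_B=0$, any two of which add up to a finite union of intervals.
\end{itemize}
Here we replace (I) and (II) by a classification and extend (III) to any number of summands. We then find exactly for which $h$ the sets can be spectra.

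\subsection{Sums of sets with a prescribed pattern of intervals}

A \emph{multiplicity vector} is a nonzero, finitely supported sequence $m=(m_1,m_2,\dots)$ of nonnegative integers. Put $|m|=\sum m_i$. For sets $C_1,C_2,\ldots\subset\R$, let $m\cdot C$ be the Minkowski sum in which $C_i$ occurs $m_i$ times.

\begin{defn}
A \emph{pattern} is a set $\cU$ of multiplicity vectors with $|m|\ge2$ such that $m\in\cU$ and $m'\ge m$ (coordinatewise) imply $m'\in\cU$.
\end{defn}

For any Cantor sets $C_i$, the vectors $m$ for which $m\cdot C$ contains an interval form a pattern. There is no other restriction.

\begin{theorem}\label{t.pattern}
For every gauge function $h$ and every pattern $\cU$ there are Cantor sets $C_1,C_2,\ldots\subset[0,1]$ such that:
\begin{itemize}
\item[(a)] if $m\in\cU$, then $m\cdot C=[0,|m|]$;
\item[(b)] if $m\notin\cU$, then $m\cdot C$ is a Cantor set of zero Hausdorff dimension and zero $\mu^h$-measure;
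\item[(c)] if no multiple of $m$ belongs to $\cU$, then $\underline{\dim}_B(m\cdot C)=0$.
\end{itemize}
\end{theorem}

The hypothesis in (c) is necessary, since $\underline{\dim}_B=0$ is inherited by sums of a set with itself. Statements (I) and (II) are the cases $\cU=\{m_1\ge n\}$ and $\cU=\{m_1,\dots,m_n\ge1\}$. Earlier, K\"orner \cite{K} and Schmeling and Shmerkin \cite{SS} prescribed the Hausdorff dimensions of the iterated sums of a single set.

\begin{theorem}\label{t.family}
For every gauge function $h$ and every $n\ge2$ there are distinct Cantor sets $C_z\subset[0,1]$, $z\in\{0,1\}^{\mathbb N}$, such that a sum $C_{z_1}+\dots+C_{z_l}$ is
\begin{itemize}
\item[(a)] a finite union of nondegenerate intervals, if at least $n$ of the indices are different;
\item[(b)] a Cantor set with $\underline{\dim}_B=0$ and zero $\mu^h$-measure, otherwise.
\end{itemize}
Moreover, some $n$ members of the family add up to a single interval.
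\end{theorem}

The case $n=2$ gives (III). The number of intervals in (a) cannot be bounded, even for $l=n$. Indeed, an uncountable family of compact sets has a member $C$ that is a Hausdorff limit of other members, and a bound would pass to the $n$-fold sum of $C$.

\subsection{Sums of spectra of limit-periodic operators}

For a bounded potential $V:\Z\to\R$, let $\sigma(V)$ be the spectrum of the operator
\[
(H_Vu)(n)=u(n+1)+u(n-1)+V(n)u(n)
\]
on $\ell^2(\Z)$. A potential is \emph{limit-periodic} if it is a uniform limit of periodic ones. The following is our main result.

\begin{theorem}\label{t.spectra}
Let $h$ be a gauge function such that
\begin{equation}\label{e.h}
\liminf_{t\to0}h(t)|\log t|=0 .
\end{equation}
Then there are limit-periodic potentials of arbitrarily small norm whose spectra are $\mu^h$-null Cantor sets and form either of the following families.
\begin{itemize}
\item[(A)] Given a pattern $\cU$: a sequence $C_1,C_2,\dots$ such that $m\cdot C$ is an interval if $m\in\cU$, is a Cantor set of zero Hausdorff dimension if $m\notin\cU$, and has $\underline{\dim}_B=0$ if no multiple of $m$ lies in $\cU$.
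\item[(B)] Given $n\ge2$: a continuum of distinct sets $C_z$ such that a finite sum of them is a finite union of nondegenerate intervals if it involves at least $n$ different sets, and is a Cantor set with $\underline{\dim}_B=0$ otherwise.
\end{itemize}
If \eqref{e.h} fails, then $\mu^h(\sigma(V))=\infty$ for every bounded $V$.
\end{theorem}

Thus (I), (II) and (III) hold for spectra exactly when \eqref{e.h} does. The proof also shows that the Cantor sums with $l$ terms are null for the gauge function
\[
h_l(t):=h(t/l)^l .
\]

\begin{corollary}
For each $n\ge2$ there is a limit-periodic $V$ such that the spectrum of the Schr\"odinger operator on $\Z^d$ with potential $V(x_1)+\dots+V(x_d)$ is a Cantor set of zero Hausdorff dimension for $d<n$, and an interval for $d\ge n$.
\end{corollary}

Limit-periodic spectra of zero Hausdorff dimension are due to Avila \cite{A}. Gan and Kr\"uger \cite{GK} used his method to reach the logarithmic scale of \eqref{e.h} for a single operator, and Damanik, Fillman and Gorodetski \cite{DFG} obtained $\underline{\dim}_B=0$. What is new in Theorem \ref{t.spectra} is the control of the sums. The main difficulty is to make one part of a spectrum small while another part of the same spectrum stays large.

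\subsection{Sums of spectra of critical almost Mathieu operators}

Let $\Sigma_\alpha$ be the union over $\omega\in\R$ of the spectra for the potentials $2\cos2\pi(n\alpha+\omega)$. For irrational $\alpha$ these spectra coincide.

\begin{theorem}\label{t.amo}
For every $n\ge2$, statement {\rm(B)} holds for a family of sets $C_z=\Sigma_{\alpha_z}$ with irrational $\alpha_z$, and some $n$ of these sets add up to an interval. In particular, there are $\alpha,\beta$ such that $\underline{\dim}_B\Sigma_\alpha=\underline{\dim}_B\Sigma_\beta=0$ and $\Sigma_\alpha+\Sigma_\beta$ is an interval.
\end{theorem}

This theorem, unlike the others, relies on a result of Helffer, Liu, Qu and Zhou, who used it to produce sums that are Cantor sets.

\begin{theorem}[\cite{HLQZ}]\label{t.hlqz}
For every $\delta>0$, the set of $\alpha$ for which $\Sigma_\alpha$ has upper box-counting dimension at most $\delta$ is dense in $\R$.
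\end{theorem}

The structure of $\Sigma_\alpha+\Sigma_\alpha$ is asked about in \cite{GLW}. Theorem \ref{t.hlqz} implies that it is a Cantor set for generic $\alpha$; see Section \ref{s.end}. We do not decide whether it contains an interval for some irrational $\alpha$.

\section{Sums of Cantor Sets Obtained by Thinning}\label{s.abstract}

In this section we reduce the existence statements to two approximation properties, which are defined in Subsection \ref{ss.models}. Subsection \ref{ss.prelim} contains preliminary lemmas, and the sets are built in Subsections \ref{ss.pattern} and \ref{ss.family}. As in \cite{SS,GLW}, different summands are made small at different scales. The gauge function $h$ is fixed throughout.

\subsection{Two Thinning Properties}\label{ss.models}

A \emph{band set} is a nonempty finite union of nondegenerate compact intervals. The \emph{endpoints} of a compact set are its minimum and maximum, and its \emph{gaps} are the bounded components of its complement.

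\begin{defn}
A \emph{model} consists of a complete metric space $X$, a map $\Sigma$ from $X$ to the nonempty compact subsets of $\R$ that is continuous for the Hausdorff metric, a set $\cP\subset X$ on which the values of $\Sigma$ are band sets, and a point $v_0\in\cP$ such that each gap of $\Sigma(v_0)$ is shorter than each component.
\end{defn}

A finite collection of sets is \emph{$j$-small} if each of its members can be covered by $Q\ge1$ open intervals of length $\delta$, where $Q$ and $\delta$ are common to the collection and
\begin{equation}\label{e.small}
\delta<2^{-j},\qquad Q\le\delta^{-1/j},\qquad Q\,h(\delta)\le2^{-j}.
\end{equation}

For sets $A_i\subset\R$, write $A^m=\prod_iA_i^{m_i}\subset\R^{|m|}$. Coordinates that come from $A_i$ are said to have \emph{type} $i$. We give $\R^{|m|}$ the maximum norm and denote by $s(x)$ the sum of the coordinates of $x$.

Let $v=(v_1,\dots,v_k)\in\cP^k$, and let $m$ be supported in $\{1,\dots,k\}$. The extreme values $t^-<t^+$ of $s$ on $\Sigma(v)^m$ are attained at two points, the \emph{corners}. If $x\in\Sigma(v)^m$ and $|s(x)-t^\pm|<\gamma$, then $x$ is at distance less than $\gamma$ from a corner. We say that $\Omega\subset\R^{|m|}$ is \emph{filling} for $v$ if
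\[
s\big(\Omega\cap(\inte\Sigma(v))^m\big)=(t^-,t^+).
\]

The global and local thinning properties are the following assertions, each made for all $k$, $v\in\cP^k$, $\varepsilon>0$ and $j\geq 1$.
\begin{itemize}
\item[(G)] There is $v'\in\cP^k$, $\varepsilon$-close to $v$, such that the collection $\{\Sigma(v_i')\}$ is $j$-small.
\item[(L)] Let $A_1,\dots,A_k$ be compact sets, possibly empty, with $A_i$ containing no endpoint of $\Sigma(v_i)$. For finitely many $m$ with $|m|\ge2$, let $\Omega_m$ be an open set that contains both corners, misses $A^m$, and is filling for $v$. Then there is $v'\in\cP^k$, $\varepsilon$-close to $v$, such that $\Sigma(v_i')$ has the same endpoints as $\Sigma(v_i)$, the collection $\{\Sigma(v_i')\cap A_i\}$ is $j$-small, and each $\Omega_m$ is filling for $v'$.
\end{itemize}

\subsection{Preliminary Lemmas}\label{ss.prelim}

\begin{lemma}\label{l.stable}
Given band sets $S_1,\dots,S_l$, there is $\eta>0$ with the following property. If $S_i'$ are band sets within Hausdorff distance $\eta$ of $S_i$, and $S_i'=S_i$ for at least one $i$, then $\sum\inte S_i'$ has no more components than $\sum\inte S_i$.
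\end{lemma}

\begin{proof}
Say $S_1'=S_1$. The set $\sum\inte S_i$ is the union of the finitely many open intervals $I_1+\dots+I_l$, where $I_i$ is a component of $\inte S_i$. Let $I_i'$ be the part of $\inte S_i'$ within distance $2\eta$ of $I_i$. Then $\sum\inte S_i'$ is the union of the sets $I_1+I_2'+\dots+I_l'$.

The set $I_2'+\dots+I_l'$ is within Hausdorff distance $2l\eta$ of the interval $I_2+\dots+I_l$. If $4l\eta<|I_1|$, it follows that $I_1+I_2'+\dots+I_l'$ is an open interval, with endpoints within $2l\eta$ of those of $I_1+\dots+I_l$. For small $\eta$, any two of these open intervals that met before still meet.
\end{proof}

\begin{lemma}\label{l.cover}
Fix $l$. For infinitely many $j$, let $Z_j$ be a sum of $l$ sets, each covered by $3Q_j$ intervals of length $\delta_j$, where $Q_j,\delta_j$ satisfy \eqref{e.small}. Then the set of points lying in infinitely many $Z_j$ has zero Hausdorff dimension and zero $\mu^{h_l}$-measure. A set contained in every $Z_j$ has $\underline{\dim}_B=0$.
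\end{lemma}

\begin{proof}
The set $Z_j$ is covered by $(3Q_j)^l\le3^l\delta_j^{-l/j}$ intervals of length $l\delta_j$, which gives the last claim. The others follow because $\sum_j(3Q_j)^lh_l(l\delta_j)$ converges, and so does $\sum_j(3Q_j)^l(l\delta_j)^d$ for every $d>0$.
\end{proof}

Choose $\ell$ larger than the lengths of the gaps of $\Sigma(v_0)$ and smaller than the lengths of its components. We work in a ball around $v_0$, as small as we like, on which $\Sigma(v)$ has gaps shorter than $\ell$ and diameter larger than $\ell$. Call an open interval \emph{long} if its length exceeds $\ell$. For $v\in\cP$ in this ball and a long interval $I$,
\begin{equation}\label{e.long}
I+\inte\Sigma(v)\quad\text{and}\quad\inte\Sigma(v_0)+\inte\Sigma(v)\quad\text{are long intervals.}
\end{equation}
The second claim follows by applying the first to each component of $\inte\Sigma(v_0)$, since consecutive resulting intervals overlap.

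Both constructions below start from copies of $v_0$ and proceed in \emph{steps} $j=1,2,\dots$. Step $j$ applies (G) or (L) with this $j$ and with some $\varepsilon_j$. After it, only finitely many different elements of $\cP$ are in use. We make $\sum_{j'>j}\varepsilon_{j'}$ so small that, under any change of these elements by at most that amount,
\begin{itemize}
\item the open covers obtained at step $j$ remain covers, and
\item every point of each set $\Sigma(v)$ has another point of that set within $1/j$.
\end{itemize}
This is possible because $\Sigma$ is continuous, the sets $A_i$ are compact, and the current sets are band sets. Hence all elements converge in $X$, and the limit sets are perfect and admit all the covers. Their finite sums are perfect too, so such a sum is a Cantor set once it has zero Hausdorff dimension.

\subsection{Prescribed Multi-sums}\label{ss.pattern}

\begin{proposition}\label{p.pattern}
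Suppose that a model has {\rm(G)} and {\rm(L)}, and let $\cU$ be a pattern. Then there are $v_1,v_2,\ldots\in X$, arbitrarily close to $v_0$, such that the sets $C_i=\Sigma(v_i)$ satisfy {\rm(a)--(c)} of Theorem \ref{t.pattern}, with some interval in place of $[0,|m|]$ and with $h_{|m|}$ in place of $h$.
\end{proposition}

\begin{proof}
We group the steps into rounds. Round $k$ changes only $v_1,\dots,v_k$, and every step preserves the property
\begin{equation}\label{e.inv}
m\cdot\inte\Sigma(v)\ \text{ is an interval for all }m\in\cU .
\end{equation}
It holds initially by \eqref{e.long}. Let $\mathcal M_k$ be the set of minimal elements of $\cU$ supported in $\{1,\dots,k\}$; it is finite by Dickson's lemma. During round $k$ it suffices to preserve \eqref{e.inv} for $m\in\mathcal M_k$. Indeed, any other $m\in\cU$ dominates an element of $\mathcal M_k$ or involves a copy of $v_0$, and then \eqref{e.long} applies.

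\emph{First half of round $k$.} Consider in turn the nonempty sets $I\subset\{1,\dots,k\}$ that contain the support of no element of $\cU$, and apply (G) to $(v_i)_{i\in I}$. For each $m\in\mathcal M_k$ some summand is unchanged, so Lemma \ref{l.stable} preserves \eqref{e.inv} if $\varepsilon_j$ is small.

\emph{Second half of round $k$.} For $d>0$ and $m\in\mathcal M_k$, let $\Omega_m$ consist of the points at distance less than $1/k$ from a corner, together with the points whose coordinates are pairwise more than $d$ apart. By \eqref{e.inv}, each $t\in(t^-,t^+)$ equals $s(x)$ for some $x\in(\inte\Sigma(v))^m$. If $|t-t^\pm|<1/k$, then $x\in\Omega_m$. The remaining $t$ form a compact set, and for them we can move $x$ within $s^{-1}(t)$ to make its coordinates distinct. As $s$ is an open map, we can therefore fix $d$ so that all $\Omega_m$ are filling.

For $i\le k$, divide $[\min\Sigma(v_i)+1/k,\ \max\Sigma(v_i)-1/k]$ into finitely many closed \emph{cells} of length at most $d$. Suppose that $A_i$ is a union of $r_i\ge0$ of these cells and that $(r_1,\dots,r_k,0,\dots)\notin\cU$. Each $m\in\mathcal M_k$ then has $m_i>r_i$ for some $i$. So any point of $A^m$ has two coordinates in one cell, and it is at distance at least $1/k$ from the corners. Thus $\Omega_m$ misses $A^m$. We apply (L) in turn for each of the finitely many such choices of $(A_1,\dots,A_k)$. The corners do not move and the sets $\Omega_m$ remain filling, so each application is legitimate and \eqref{e.inv} persists.

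\emph{The limit.} For $m\in\cU$, the set $m\cdot C$ is a Hausdorff limit of intervals, which gives (a).

Let $m\notin\cU$ and $x\in C^m$. For large $k$, each coordinate of type $i$ is an endpoint of $C_i$ or lies in a cell of round $k$. At most $m_i$ cells are needed for these coordinates, so this choice of cells is used at some step $j$ of round $k$. At that step $x\in B^m$, where
\[
B_i=(C_i\cap A_i)\cup\{\min C_i,\max C_i\}
\]
is covered by $3Q_j$ intervals of length $\delta_j$. Lemma \ref{l.cover} with $Z_j=m\cdot B$ gives (b).

If no multiple of $m$ lies in $\cU$, then the support of $m$ is one of the sets $I$ in every late round. Lemma \ref{l.cover} then gives (c).
\end{proof}

\subsection{A Continuum of Cantor Sets}\label{ss.family}

\begin{proposition}\label{p.family}
Suppose that a model has {\rm(G)}, and let $n\ge2$. Then there are $v_z\in X$, $z\in\{0,1\}^{\mathbb N}$, arbitrarily close to $v_0$, such that the sets $C_z=\Sigma(v_z)$ are distinct and satisfy {\rm(a)} and {\rm(b)} of Theorem \ref{t.family}, with $h_l$ in place of $h$. Some $n$ of them add up to an interval.
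\end{proposition}

\begin{proof}
We use rounds $k=n,n+1,\dots$. In round $k$ the map $z\mapsto v_z$ is constant on cylinders of length $k$. For each choice of at most $n-1$ such cylinders, we apply (G) to the corresponding values.

If $z_1,\dots,z_l$ meet at least $n$ of the cylinders, each step leaves some $v_{z_i}$ unchanged. By Lemma \ref{l.stable}, we can choose $\varepsilon_j$ so that the number of components of $\sum_i\inte\Sigma(v_{z_i})$ does not increase for any such tuple with $l\le k$. This imposes finitely many conditions at each step.

For a tuple with at least $n$ different entries, the number of components is therefore bounded along the construction. The bound passes to the Hausdorff limit, which is perfect, and (a) follows. If $l=n$ and the entries lie in different cylinders of length $n$, the bound is $1$ by \eqref{e.long}.

A tuple with fewer than $n$ different entries is made $j$-small at some step of every round, so (b) follows from Lemma \ref{l.cover}. Finally, if $C_z=C_{z'}$ with $z\ne z'$, then adding $n-2$ further members would give a sum satisfying both (a) and (b), which is impossible.
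\end{proof}

\section{Thinning of Periodic Spectra}\label{s.spectra}

For a periodic potential $V$ with mean $\overline V$, let $\mathrm{sk}(V)$ be the mean of $(V-\overline V)^3$. Let $\cP$ be the set of periodic potentials with $\mathrm{sk}(V)>0$. Its elements are nonconstant, and it is open among all periodic potentials in the uniform norm. Let $X$ be its closure in $\ell^\infty(\Z)$, and let $\Sigma=\sigma$, which is $1$-Lipschitz. Let $v_0$ have period $3$ and values $2c,-c,-c$ with small $c>0$. Its bands are close to $[-2,-1]$, $[-1,1]$ and $[1,2]$, so we have a model.

\begin{proposition}\label{p.schr}
If $h$ satisfies \eqref{e.h}, then this model has {\rm(G)} and {\rm(L)}.
\end{proposition}

Informally, we follow Avila \cite{A} and concatenate high powers of words close to $V$ whose gaps cover a given set $A$. This makes the spectrum exponentially small inside $A$. We choose the words so that they preserve the endpoints of the spectrum and have no gaps at finitely many prescribed energies. Near those energies the bands occupy a fixed proportion of the line. We then append a much higher power of $V$, which controls the positions of the bands well enough to keep the sums free of gaps.

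\subsection{Transfer Matrices}

We identify a word $w=w(1)\dots w(L)$ of real letters with the periodic potential it generates, write $|w|=L$, and put
\[
T_v(E)=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix},\qquad M_w=T_{w(L)}\cdots T_{w(1)},\qquad D_w=\tr M_w .
\]
The word is \emph{elliptic} at $E$ if $|D_w(E)|<2$, and \emph{hyperbolic} if $|D_w(E)|>2$.

We use the following standard facts, e.g. see \cite{Te}. The polynomial $D_w$ is monic of degree $L$. The set $\Ell(w)$ of elliptic energies consists of $L$ open intervals, each mapped diffeomorphically by $D_w$ onto $(-2,2)$, and its closure is $\sigma(w)=\{|D_w|\le2\}$. The maximum of $\sigma(w)$ is the only energy with a positive periodic solution $\varphi$. The minimum is the only energy with a solution $\varphi$ for which $(-1)^n\varphi(n)$ is positive and periodic. At both endpoints $D_w'\ne0$ and $M_w\ne\pm I$.

The first lemma is an accessibility statement, proved by a type of argument familiar in control theory, cf. \cite{JS}.

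\begin{lemma}\label{l.rank}
Let $E_1,\dots,E_k$ be distinct. For all large $L$, the map $w\mapsto(M_w(E_i))_i$ from $\R^L$ to $SL_2(\R)^k$ is a submersion on a dense open set.
\end{lemma}

\begin{proof}
We regard $T_v$ and $M_w$ as elements of $SL_2(\R)^k$. Put $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $f$ be the constant tuple with entries $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Since $T_v^{-1}\partial_vT_v=f$, the range of the differential at $w$, translated to the identity, is
\[
\mathfrak g(w)=\operatorname{span}\{\Ad(M_{w(1)\dots w(n-1)})^{-1}f:\ 1\le n\le|w|\}.
\]
In particular,
\begin{equation}\label{e.g}
\mathfrak g(ww')=\mathfrak g(w)+\Ad(M_w)^{-1}\mathfrak g(w').
\end{equation}
Let $\mathfrak h$ be the span of all the spaces $\mathfrak g(w)$. By \eqref{e.g}, it is invariant under the group $\Gamma$ generated by the $T_v$. If $\dim\mathfrak g(w)$ is maximal, then \eqref{e.g} gives $\Ad(M_w)^{-1}\mathfrak h\subset\mathfrak g(w)$, so $\mathfrak g(w)=\mathfrak h$.

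We have $T_vT_0^{-1}=\left(\begin{smallmatrix}1&-v\\0&1\end{smallmatrix}\right)$ and $T_0^{-1}T_v=\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$. Hence $\Gamma$ contains all constant tuples, and also $T_0\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)=(\exp E_ie)_i$, which is unipotent. So the Lie algebra of all $Y$ with $(\ad Y)\mathfrak h\subset\mathfrak h$ contains the constant tuples and $(E_ie)_i$. Taking brackets, we find that it contains $(E_i^dY)_i$ for all $d\ge0$ and $Y\in\mathfrak{sl}_2$. These tuples span $\mathfrak{sl}_2^k$, because the $E_i$ are distinct. Thus $\mathfrak h$ is an ideal containing $f$, and so $\mathfrak h=\mathfrak{sl}_2^k$.

The map therefore has full rank at some word, and by \eqref{e.g} at all its extensions. Since the map is polynomial, the lemma follows.
\end{proof}

\subsection{Admissible Words}

Fix $\varepsilon>0$ and a nonconstant word $V$ of even length $p$. Let $E^-<E^+$ be the endpoints of $\sigma(V)$, let $\varphi_\pm$ be the solutions described above, and put $\xi_\pm=(\varphi_\pm(1),\varphi_\pm(0))^{\top}$. Each matrix $M_V(E^\pm)$ is unipotent, differs from $I$, and fixes $\xi_\pm$.

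A word $w$ of length $Lp$ is \emph{admissible} if
\begin{itemize}
\item $|w(n)-V(n)|<\varepsilon$ for all $n$;
\item $M_w(E^\pm)=M_V(E^\pm)^L$;
\item the solutions for $w$ at $E^\pm$ with initial data $\xi_\pm$ have the same signs as $\varphi_\pm$ on $\{1,\dots,Lp\}$.
\end{itemize}
The word $V$ is admissible, and so is any concatenation of admissible words. The spectrum of an admissible word has endpoints $E^\pm$.

\begin{lemma}\label{l.edgerank}
For all large $L$, the map $w\mapsto(M_w(E^-),M_w(E^+))$ is a submersion at $V^L$.
\end{lemma}

\begin{proof}
We use the notation of the previous proof for the energies $E^\pm$. By \eqref{e.g}, the spaces $\mathfrak g(V^L)$ increase to a space invariant under the unipotent map $\Ad(M_V)$. If this space is proper, then it is annihilated by a nonzero $\Ad(M_V)$-invariant functional. On each factor $\Ad(M_V)$ is a single Jordan block, so the functional has the form
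\[
(Y_-,Y_+)\mapsto c_-\det(\xi_-,Y_-\xi_-)+c_+\det(\xi_+,Y_+\xi_+).
\]
Evaluating it on the $n$th spanning vector gives $c_-\varphi_-(n)^2+c_+\varphi_+(n)^2=0$ for all $n\ge1$. Hence $\varphi_-(n)$ is a constant multiple of $(-1)^n\varphi_+(n)$. The two eigenvalue equations now give $E^--V(n)=-(E^+-V(n))$. So $V$ is constant, a contradiction.
\end{proof}

The idea of opening a gap by finding a hyperbolic element in a semigroup of transfer matrices comes from \cite{EFGL}. We need to do this under constraints at other energies.

\begin{lemma}\label{l.word}
Let $F\subset\Ell(V)$ be finite, and let $E\notin F\cup\{E^-,E^+\}$. Then some admissible word is elliptic on $F$ and hyperbolic at $E$.
\end{lemma}

\begin{proof}
The values of $M_w$ on $F\cup\{E\}$, for admissible $w$, form a subsemigroup $\mathcal S$ of $SL_2(\R)^{F\cup\{E\}}$. Choose $L=L_1+L_2$, with $L_1$ and $L_2$ large, such that $V^L$ is elliptic on $F$. Any large prime $L$ has this property.

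By Lemma \ref{l.rank}, there is a word $x$ arbitrarily close to $V^{L_1}$ at which the map for the energies $F\cup\{E,E^-,E^+\}$ is a submersion. By Lemma \ref{l.edgerank}, there is then a word $y$ close to $V^{L_2}$ with $M_{xy}(E^\pm)=M_V(E^\pm)^L$. If $x$ and $y$ are close enough to these powers of $V$, then $xy$ is admissible and elliptic on $F$. Now vary $x$ slightly, keeping $M_x(E^\pm)$ fixed. The word $xy$ stays admissible, and its values on $F\cup\{E\}$ fill a neighborhood. So $\inte\mathcal S$ contains a tuple that is elliptic on $F$.

After a perturbation, the entries of this tuple on $F$ have finite order, and the entry at $E$ is hyperbolic or has finite order. Since $\inte\mathcal S$ is a semigroup, it contains a tuple $(I,\dots,I,g)$, where $g$ is hyperbolic or $g=I$. Every neighborhood of this tuple contains one that is elliptic on $F$ and hyperbolic at $E$.
\end{proof}

\subsection{Construction of the Potentials}\label{ss.constr}

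The next lemma is a form of Avila's estimate \cite{A}. We include a proof.

\begin{lemma}\label{l.thin}
Let $A$ be compact, and suppose that at each $E\in A$ one of the words $w_1,\dots,w_r$ is hyperbolic. There is $\lambda>1$ such that, for any $b\ge1$ and any word $U$ containing $w_1^{2b},\dots,w_r^{2b}$ as subwords, $\sigma(U)\cap A$ is covered by $r|U|$ open intervals of length $9\lambda^{-b}$.
\end{lemma}

\begin{proof}
By compactness, there is $\lambda>1$ such that for each $E\in A$ some $M=M_{w_q}(E)$ has spectral radius at least $\lambda$. If also $E\in\sigma(U)$, take a complex Floquet solution $u$ with $|u|$ periodic of period $|U|$ and $\max|u|=1$. Let $\xi=(u(n+1),u(n))^\top$ be its data at the middle of $w_q^{2b}$. The data at the two ends of this subword are $M^{\pm b}\xi$, and
\[
M^b\xi+M^{-b}\xi=(\tr M^b)\,\xi .
\]
Hence $|u(n)|,|u(n+1)|\le2\lambda^{-b}$. The restriction of $u$ to $[n+1,n+|U|]$ has norm at least $1$, and it solves the eigenvalue equation for the restriction of $H_U$ with an error of norm at most $4\lambda^{-b}$. So $E$ is within $4\lambda^{-b}$ of one of the $|U|$ eigenvalues of this matrix, which depends only on $U$ and $q$.
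\end{proof}

Suppose that Lemma \ref{l.thin} applies to finitely many pairs $(A_i,U_i)$, where $U_i$ depends on $b$ and $|U_i|=O(b)$. Given $\delta$, a suitable $b=O(|\log\delta|)$ yields covers by $O(|\log\delta|)$ intervals of length $\delta$. By \eqref{e.h},
\begin{equation}\label{e.jsmall}
\text{for every $j$ there is $b$ such that $\{\sigma(U_i)\cap A_i\}$ is $j$-small.}
\end{equation}

Now let $V_1,\dots,V_k\in\cP$ have a common even period $p\ge4$. Suppose that for each $i$ we have fixed a nonempty finite list of words $w_{i,1},\dots,w_{i,r_i}$ admissible for $V_i$. For positive integers $K$ and $b$, set
\begin{equation}\label{e.U}
N=Kb,\qquad W_i=w_{i,1}^{2b}\cdots w_{i,r_i}^{2b},\qquad U_i=W_iV_i^N .
\end{equation}
Let $G_i$ be the open set of energies at which $V_i$ and all the $w_{i,q}$ are elliptic. It contains inner one-sided neighborhoods of the endpoints $E_i^\pm$ of $\sigma(V_i)$.

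\subsection{Main Properties of the Potentials}

In this subsection, constants may depend on the $V_i$ and on the lists of words, but not on $K$ or $b$. We omit the index $i$ when possible.

On $\Ell(V)$ write $D_V=2\cos\theta$ with $\theta\in(0,\pi)$, so that $\theta'\ne0$. Then $M_V=\cos\theta\,I+\sin\theta\,J$ with $J^2=-I$. Define
\[
a=\tfrac12\big(\tr M_W-\mathrm i\tr(JM_W)\big).
\]
In a basis in which $J$ is the rotation by $\pi/2$, the number $4|a|^2$ is $2$ plus the sum of the squares of the entries of $M_W$. Hence $|a|\ge1$. Let $\alpha$ be a continuous argument of $a$ on each component of $\Ell(V)$. From $M_V^N=\cos N\theta\,I+\sin N\theta\,J$ we get
\begin{equation}\label{e.D}
D_U=2|a|\cos\Phi,\qquad\Phi=N\theta+\alpha .
\end{equation}

On compact subsets of $G$, the powers of the matrices $M_{w_q}$ are uniformly bounded. So $|a|$ is bounded there independently of $b$. On each component of $\Ell(V)$, the total variation of $\alpha$ satisfies
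\begin{equation}\label{e.var}
\operatorname{Var}\alpha\le2\pi(|W|+p)\le Cb .
\end{equation}
To see this, note that the energies with $\alpha\equiv\psi+\pi/2\pmod\pi$ are zeros of
\[
\cos^2\psi\,\big(1-\tfrac14D_V^2\big)D_W^2-\sin^2\psi\,\big(\tr(M_VM_W)-\tfrac12D_VD_W\big)^2 .
\]
This polynomial has degree at most $2(|W|+p)$. If $\cos\psi\ne0$, it is negative for large $E$, and so is nonzero. Integrating the number of zeros over $\psi\in(0,\pi)$ gives \eqref{e.var}.

By \eqref{e.D} and \eqref{e.var}, for any fixed nondegenerate interval $I\subset\Ell(V)$,
\begin{equation}\label{e.dense}
I\cap\Ell(U)\ne\emptyset\quad\text{for all large $K$ and all $b$,}
\end{equation}
because $\Phi$ then changes by more than $\pi$ on $I$.

We first treat sums away from the endpoints. The condition $\mathrm{sk}>0$ is used here to exclude a resonance between the bands of one summand and the gaps of the other.

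\begin{lemma}\label{l.bulk}
Let $x\in G_i$, $x'\in\Ell(V_{i'})$ and $\eta>0$, where $i=i'$ is allowed. There are $\eta'>0$ and $K_0$ such that, whenever $K\ge K_0$, $b\ge1$ and $|\tau-x-x'|<\eta'$, some $E$ with $|E-x|<\eta$ satisfies $E\in\Ell(U_i)$ and $\tau-E\in\Ell(U_{i'})$.
\end{lemma}

\begin{proof}
Put $\tau_0=x+x'$. We claim that $\theta_i'(E)/\theta_{i'}'(\tau_0-E)$ is not constant on any neighborhood of $x$. Otherwise the monic polynomials $P(E)=D_{V_i}(E)$ and $R(E)=D_{V_{i'}}(\tau_0-E)$ of degree $p$ would satisfy
\[
\frac{(P')^2}{P^2-4}=c\,\frac{(R')^2}{R^2-4}
\]
identically. Letting $E\to\infty$ gives $c=1$. Then $\operatorname{arccosh}(P/2)-\operatorname{arccosh}(R/2)$ is constant for large $E$ and tends to $0$, so $P=R$.

On the other hand, the zeros of $D_V$ are the eigenvalues of the $p\times p$ Floquet matrix $H$ of $V$ with corner entries $\pm\mathrm i$. For $p\ge4$ we have $\tr H=p\overline V$ and $\tr(H-\overline V)^3=p\,\mathrm{sk}(V)$. So the third central moment of the zeros is positive for $P$ and negative for $R$. This contradiction proves the claim.

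We can thus choose $x_*\in G_i$ with $|x_*-x|<\eta$ and $\tau_0-x_*\in\Ell(V_{i'})$, at which the ratio has an irrational value $\varrho$. Since $|a_i|$ is bounded near $x_*$, there is $\kappa>0$ such that, for $E$ near $x_*$,
\begin{equation}\label{e.kappa}
\operatorname{dist}(\Phi_i(E),\tfrac\pi2+\pi\Z)<2\kappa\ \Longrightarrow\ E\in\Ell(U_i).
\end{equation}
Choose $q$ so that the numbers $\pi\varrho n$, $0\le n\le q$, are $\kappa$-dense modulo $\pi$. Choose $\zeta\in(0,1)$ with $\zeta(2+|\varrho|+\pi q)<\kappa$. Finally, take a compact interval $I$ around $x_*$ and $\eta'>0$ so small that, for $E\in I$ and $|\tau-\tau_0|<\eta'$, we have $|E-x|<\eta$, \eqref{e.kappa} holds, $\tau-E$ stays in a fixed compact interval in $\Ell(V_{i'})$, and
\[
|\theta_i'(E)/\theta_{i'}'(\tau-E)-\varrho|<\zeta .
\]

For large $K$, the interval $I$ contains at least $cN$ disjoint subintervals on each of which $N\theta_{i'}(\tau-E)$ changes by $\pi(q+2)$. By \eqref{e.var}, on one of them the variations of $\alpha_i(E)$ and $\alpha_{i'}(\tau-E)$ are both at most $2C/(cK)$. This is less than $\zeta$ for $K\ge K_0$, where $K_0$ does not depend on $\tau$ or $b$. That subinterval contains points $E_0,\dots,E_q$ with
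\[
\Phi_{i'}(\tau-E_n)=\Phi_{i'}(\tau-E_0)+\pi n\in\tfrac\pi2+\pi\Z .
\]
By \eqref{e.D}, every $\tau-E_n$ lies in $\Ell(U_{i'})$. The increment of $N\theta_{i'}(\tau-E)$ from $E_0$ to $E_n$ is within $\zeta$ of $\pi n$. Cauchy's mean value theorem therefore gives
\[
|\Phi_i(E_n)-\Phi_i(E_0)+\pi\varrho n|\le\zeta+|\varrho|\zeta+\zeta(\pi q+1)<\kappa .
\]
By the choice of $q$ and \eqref{e.kappa}, some $E_n$ lies in $\Ell(U_i)$.
\end{proof}

Near the endpoints we use the fact that the matrices of all admissible words fix $\xi_\pm$.

\begin{lemma}\label{l.edge}
There are $\rho>0$ and $K_0$ such that, for all $K\ge K_0$, $b\ge1$, $0<t<\rho$ and all $i,i'$, both $E_i^++E_{i'}^+-t$ and $E_i^-+E_{i'}^-+t$ belong to $\Ell(U_i)+\Ell(U_{i'})$.
\end{lemma}

\begin{proof}
We use the variable $y$ given by $E=E^+-y^2$. The lower endpoints are treated identically with $E=E^-+y^2$.

Let $w$ be $V$ or one of the listed words. Since $D_w(E^+)=2$ and $D_w'(E^+)>0$, we have $D_w=2\cos\theta_w(y)$, where $\theta_w$ is analytic near $0$, $\theta_w(0)=0$ and $\theta_w'(0)>0$. In a basis with first vector $\xi_+$, the matrix $M_w$ has diagonal entries $1+O(y^2)$ and lower left entry $O(y^2)$. Hence
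\[
\widetilde M_w=\operatorname{diag}(y,1)\,M_w\operatorname{diag}(y,1)^{-1}
\]
is analytic in $y$ and equals $I$ at $y=0$. It follows that $\widetilde J_w=(\widetilde M_w-\cos\theta_w\,I)/\sin\theta_w$ is analytic near $0$. The formula
\[
\widetilde M_w^{2b}=\cos(2b\theta_w)I+\sin(2b\theta_w)\widetilde J_w
\]
shows that these powers are uniformly bounded, with derivatives $O(b)$, on a fixed interval $[0,y_0]$. Conjugation does not change $a$, so on this interval $|a|\le C$, $|da/dy|\le Cb$ and $a(0)=1$. As $|a|\ge1$, we also have $|d\alpha/dy|\le Cb$. We normalize $\alpha(0)=0$.

Put $z=Ny$. For large $K$ and $0\le z\le Ny_0$ we obtain
\[
\Phi|_{z=0}=0,\qquad C_1^{-1}\le\frac{d\Phi}{dz}\le C_1,\qquad|a|\le\min\{C_1,\ 1+C_1z/K\}.
\]
Let $Y_i$ be the set of $z\in(0,Ny_0]$ with $E_i^+-z^2/N^2\in\Ell(U_i)$. By \eqref{e.D}, there are constants $c,R>0$ such that the following hold for large $K$.
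\begin{itemize}
\item[(i)] Each interval of length $R$ in $(0,Ny_0]$ contains an interval of length $c$ in $Y_i$. Indeed, $|a\cos\Phi|<1$ on a neighborhood of fixed size of each zero of $\cos\Phi$.
\item[(ii)] $(0,c)\subset Y_i$. Indeed, $E_i^+=\max\sigma(U_i)$, and the largest zero of $D_{U_i}$ has $z\ge\pi/(2C_1)$.
\item[(iii)] Given $c',R'>0$, if $K$ is large enough then each interval of length $c'$ in $(0,R']$ meets $Y_i$. Indeed, at some point of such an interval $|\cos\Phi|$ is bounded away from $1$ in terms of $c'$, while $|a|\le1+C_1R'/K$.
\end{itemize}

Take $\rho=y_0^2$ and $Z=N^2t$. We have to write $Z=z_1^2+z_2^2$ with $z_1\in Y_i$ and $z_2\in Y_{i'}$. Fix $Z_0\ge4R^2$ with $cZ_0^{1/4}/\sqrt{8R}>R$.

If $Z\ge Z_0$, use (i) to let $z_1$ range over an interval of length $c$ in $Y_i\cap(\sqrt Z-R,\sqrt Z)$. Then $Z-z_1^2$ ranges over an interval of length at least $c\sqrt Z$ in $(0,2R\sqrt Z)$. Its square root ranges over an interval of length at least $cZ^{1/4}/\sqrt{8R}>R$, which meets $Y_{i'}$ by (i).

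If $c^2<Z<Z_0$, let $z_1$ range over $(0,c)$. Then $z_2$ ranges over an interval of length at least $c^2/(2\sqrt{Z_0})$ in $(0,\sqrt{Z_0}]$, and (iii) applies. If $Z\le c^2$, take $z_1=z_2=\sqrt{Z/2}$ and use (ii).
\end{proof}

\subsection{Verification of the Thinning Properties}

\begin{proof}[Proof of Proposition \ref{p.schr}]
Let $V_1,\dots,V_k\in\cP$ have a common even period $p\ge4$. We may take $\varepsilon<1$ so small that periodic potentials $\varepsilon$-close to some $V_i$ lie in $\cP$.

To prove (G), put $A_i=[E_i^--1,E_i^++1]$. At each $E\in A_i$, some word that is $\varepsilon$-close to $V_i$ and has length divisible by $p$ is hyperbolic. For $E\ne E_i^\pm$ this is Lemma \ref{l.word} with $F=\emptyset$, and for $E=E_i^\pm$ we take $V_i\mp\varepsilon/2$. Finitely many such words suffice for all of $A_i$. The concatenation of their $2b$th powers has its spectrum in $A_i$, and \eqref{e.jsmall} gives (G).

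Now let $A_i$ and $\Omega_m$ be as in (L). We choose the words first, then $K$, and finally $b$.

\emph{The words.} Take $\gamma>0$ so small that the $\gamma$-neighborhoods of the corners lie in $\Omega_m$, and that $(E_i^-,E_i^-+\gamma)$ and $(E_i^+-\gamma,E_i^+)$ lie in $\Ell(V_i)$. Each $t\in[t^-+\gamma,t^+-\gamma]$ equals $s(x)$ for some $x\in\Omega_m\cap(\inte\sigma(V))^m$. Since $|m|\ge2$ and the sets $\sigma(V_i)\setminus\Ell(V_i)$ are finite, we may take $x\in\Ell(V)^m$. As $x\notin A^m$, some coordinate of $x$, of type $i$ say, lies outside $A_i$. Keeping it fixed and moving another coordinate, we represent all numbers near $t$.

By compactness, finitely many such $x$ suffice for all $t$ and $m$. Their distinguished coordinates form finite sets $F_i\subset\Ell(V_i)\setminus A_i$. By Lemma \ref{l.word} and the compactness of $A_i$, there is a finite list of words admissible for $V_i$, all elliptic on $F_i$, such that at each point of $A_i$ one of them is hyperbolic. If $A_i=\emptyset$, we use the single word $V_i$. Define $U_i$ by \eqref{e.U}. It is admissible, so it is $\varepsilon$-close to $V_i$ and its spectrum has endpoints $E_i^\pm$.

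We now have the following property.
\begin{itemize}
\item[($*$)] Each $t\in(t^-,t^+)$ equals $s(x)$ for some $x\in\Omega_m\cap\Ell(V)^m$ that has, for some $i$, a coordinate of type $i$ in $G_i$.
\end{itemize}
For $t\in[t^-+\gamma,t^+-\gamma]$ this holds because $F_i\subset G_i$. For the other $t$, take one coordinate so close to its endpoint that it lies in $G_i$, and divide the rest of the distance $|t-t^\pm|$ equally among the other coordinates.

\emph{The number $K$.} We claim that for large $K$ and all $b$, each $\Omega_m$ is filling for $(U_1,\dots,U_k)$. Take $\rho\le\gamma$ as in Lemma \ref{l.edge}. If $t\in(t^-,t^+)$ and $|t-t^\pm|<\rho$, choose $|m|-2$ coordinates in the sets $\Ell(U_i)$ sufficiently near the endpoints, and obtain the remaining two from Lemma \ref{l.edge}. The resulting point is at distance less than $\rho$ from a corner, so it lies in $\Omega_m$.

Next let $t_0\in[t^-+\rho,t^+-\rho]$, and take $x$ from ($*$), numbered so that $x_1$ is the distinguished coordinate. Choose $\eta$ so that the $2\eta$-neighborhood of $x$ lies in $\Omega_m$. Apply Lemma \ref{l.bulk} to $x_1,x_2$ to get $\eta'\le\eta$. By \eqref{e.dense}, for large $K$ each of the other coordinates can be moved by less than $\eta'/(2|m|)$ into the corresponding set $\Ell(U_i)$. Lemma \ref{l.bulk} then represents every $t$ with $|t-t_0|<\eta'/2$ by a point of $\Omega_m\cap\Ell(U)^m$. Finitely many of these neighborhoods cover $[t^-+\rho,t^+-\rho]$, and the claim follows.

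\emph{The number $b$.} With $K$ fixed we have $|U_i|=O(b)$. Choosing $b$ by \eqref{e.jsmall} completes the proof of (L).
\end{proof}

\section{Completing the Proofs}\label{s.end}

\begin{proof}[Proof of Theorems \ref{t.pattern} and \ref{t.family}]
Let $X$ be the space of compact subsets of $[0,1]$ that contain $0$ and $1$. Let $\Sigma$ be the identity, $\cP$ the band sets in $X$, and $v_0=[0,1]$. We check that this model has (G) and (L) for every gauge function.

For (G), keep only the points of each set that are within $\delta/4$ of a fixed finite $\varepsilon/2$-net containing $0$ and $1$. The number of intervals does not depend on $\delta$, so \eqref{e.small} holds for small $\delta$.

For (L), let $S_1,\dots,S_k$ be the given band sets. Choose $\gamma>0$ so that $[0,\gamma]\cup[1-\gamma,1]\subset S_i\setminus A_i$ and the $\gamma$-neighborhoods of the corners lie in $\Omega_m$. Each $t\in[\gamma,|m|-\gamma]$ equals $s(x)$ for some $x\in\Omega_m\cap(\inte S)^m$, and some coordinate of $x$, of type $i$, lies outside $A_i$. Let it move in a small compact interval in $(\inte S_i)\setminus A_i$, and freeze the other coordinates. This represents a neighborhood of $t$, and finitely many such neighborhoods suffice. Let $S_i'$ be the union of
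\begin{itemize}
\item $[0,\gamma]$, $[1-\gamma,1]$ and the chosen intervals of type $i$, all of which miss $A_i$;
\item intervals of length $\delta/2$ centered at the frozen coordinates of type $i$ and at the points of a finite $\varepsilon/2$-net in $\inte S_i$.
\end{itemize}
For small $\delta$ these sets have all the properties required in (L).

Finally, let $g$ be a gauge function equal to $1/|\log(h(\sqrt t)+t)|$ for small $t>0$. For each $l$ and all small $t$,
\[
h(t)\le h\big(\sqrt{t/l}\,\big)\le e^{-1/g(t/l)}\le g(t/l)^l .
\]
So every $\mu^{g_l}$-null set is $\mu^h$-null, and Propositions \ref{p.pattern} and \ref{p.family}, applied with $g$, give both theorems. In Theorem \ref{t.pattern}(a) the interval is $[0,|m|]$ because every $C_i$ has endpoints $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.spectra}]
Under \eqref{e.h}, statements (A) and (B) follow from Propositions \ref{p.pattern}, \ref{p.family} and \ref{p.schr}, since $h_1=h$.

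The converse is classical. For bounded $V$ and a monic polynomial $P$ of degree $n$, we have $\langle\delta_n,P(H_V)\delta_0\rangle=1$, so $\max_{\sigma(V)}|P|\ge1$. The logarithmic capacity of a compact set equals its Chebyshev constant \cite{R}, so $\sigma(V)$ has capacity at least $1$. By the theorem of Erd\H os and Gillis \cite{EG}, a compact set of finite Hausdorff measure for the gauge $1/|\log t|$ has zero capacity. If \eqref{e.h} fails, then $h(t)\ge c/|\log t|$ near $0$, and hence $\mu^h(\sigma(V))=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.amo}]
Take $X=\R$, $\Sigma(\alpha)=\Sigma_\alpha$, $\cP=\mathbb Q$ and $v_0=0$. The map $\alpha\mapsto\Sigma_\alpha$ is continuous in the Hausdorff metric, and its values at rational $\alpha$ are band sets; see \cite{AMS}. Since $\Sigma_0=[-4,4]$, this is a model.

Let $h(t)=t$. By Theorem \ref{t.hlqz}, any finitely many frequencies can be approximated by frequencies whose spectra have upper box-counting dimension less than $1/(2j)$. For all small $\delta$, these spectra are covered by at most $\delta^{-1/(2j)}$ open intervals of length $\delta$, so they form a $j$-small collection. The same covers work for nearby rational frequencies. Thus (G) holds, and Proposition \ref{p.family} applies. The limiting frequencies are irrational because their spectra are Cantor sets.
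\end{proof}

The last argument also shows that, for each $j$, the set of $\alpha$ for which $\{\Sigma_\alpha\}$ is $j$-small is open and dense. So for generic $\alpha$ we have $\underline{\dim}_B\Sigma_\alpha=0$, and every sum of copies of $\Sigma_\alpha$ is a Cantor set.

\end{document}
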